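\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bw}{\boldsymbol\omega}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bn}{\mathbf k}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Circular Arc Structures with Congruent Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Triangle meshes from circular arcs with congruent nodes have been proposed as a way to build freeform architecture with a single type of joint. We determine the surfaces which can be built in this way. A smooth surface is locally a limit of such meshes, with arcs of bounded curvature, if and only if it has a conformal parametrization whose conformal Hopf differential $\kappa$ satisfies $\Re\kappa_z=0$. It follows that no piece of a generic surface can be approximated, while every minimal surface can be approximated near each non-flat point. Among Darboux cyclides, only canal surfaces can. We also prove the conjecture of Pottmann, Shi and Skopenkov that Dupin cyclides are the only non-spherical analytic surfaces with two circle families meeting at a constant angle.
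\end{abstract}

\section{Introduction}

In the supporting frame of a freeform building, much of the cost lies in the nodes, since usually no two of them are alike. Bo, Pottmann, Kilian, Wang and Wallner \cite{Bo} proposed to move this complexity into the beams. In their \emph{circular arc structures} (CAS), each edge of a mesh is a circular arc, the arcs at a node share a tangent plane, and all nodes are congruent. There are two main types: quadrilateral CAS with angles of $90$ degrees, and triangular CAS with angles of $60$ degrees.

A simple count suggests that the two types behave differently. A node has six degrees of freedom, and the existence of an arc between two nodes imposes two conditions. This leaves two free parameters per node in a quad mesh and none in a triangle mesh. Indeed, quadrilateral CAS approximate every surface near a non-umbilic point. For triangles, the count does not tell whether the shape of the surface is restricted, or how.

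Pottmann, Shi and Skopenkov \cite{PSS} turned to the extreme situation in which each mesh curve is one circle, and classified the hexagonal webs of circles on Darboux cyclides. The requirement of congruent nodes, which motivated their work, leads to two questions:
\begin{enumerate}
\item Which surfaces can be approximated by triangular CAS?
\item Which surfaces carry two families of circles meeting at a constant angle?
\end{enumerate}

Our main result (Theorem~\ref{thm-main}) answers the first question for arcs of bounded curvature. Let $f(z)$, $z=x+iy$, be a conformal parametrization with metric $e^{2u}|dz|^2$ and unit normal $n=e^{-2u}f_x\times f_y$. Its \emph{conformal Hopf differential} is $\kappa=e^{-u}\langle f_{zz},n\rangle$. We prove that a surface is locally a limit of triangular CAS if and only if it has a conformal parametrization with
\begin{equation}\label{main}
\Re\,\kappa_z=0 .
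\end{equation}
The equation comes from a conservation law which holds exactly on the mesh: the twist of the nodes about the arcs is the gradient of a potential. The converse is the harder part, as it requires solving a nonlinear system of difference equations of mixed elliptic and hyperbolic type.

Equation~\eqref{main} is a severe restriction. A generic surface satisfies it near no point, whatever parametrization is chosen (Theorem~\ref{thm-generic}). The same holds for triaxial ellipsoids and for the cyclides with six circle families (Theorem~\ref{thm-cyclide}). On the other hand, it can be satisfied on surfaces of revolution and on minimal surfaces (Corollary~\ref{cor-examples}). Our analysis of cyclides, together with known classification theorems, also settles the second question, in the way conjectured in \cite[Sections 3.2 and 5]{PSS} (Theorem~\ref{thm-angle}).

\subsection{Previous work}

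CAS were introduced in \cite{Bo}, where examples are computed by numerical optimization and where the link between $60$ degree nodes and conformal maps originates. Quadrilateral CAS include the edge curves of \emph{cyclidic nets}. These converge to any curvature line parametrization, by Bobenko and Huhnen-Venedey \cite[Theorem 3.12]{BH}, building on \cite{BMS}. In the plane, the circumcircles of a triangular CAS form a hexagonal circle pattern with constant angles \cite{BHo}, and approximation of conformal maps by circle patterns is well understood; see B\"ucking \cite{Bu}. This is the case $\kappa=0$. We know of no earlier obstruction or approximation theorem for triangular CAS on non-spherical surfaces.

For the M\"obius invariant $\kappa$ we refer to Burstall, Pedit and Pinkall \cite{BPP}. In their work $\Re\kappa_z$ is, up to normalization, the normal velocity of the Novikov--Veselov flow of surfaces (see also \cite{Ta}). So the limits of triangular CAS are stationary surfaces of a known integrable flow; our proofs do not use this. Our quaternionic edge variables resemble those of Hoffmann and Ye \cite{HY}. Their moduli are the edge lengths of discrete conformal geometry \cite{Luo,BPS}, whose planar linearization is treated in \cite{LP}. The shifted Fourier series in Lemma~\ref{lem-linear} are an idea of H\"ahner \cite{Ha}.

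The second question was answered for right angles by Ivey \cite{Iv}. Since \cite{PSS} appeared, Skopenkov and Krasauskas \cite{SK} have found all analytic surfaces with two circles through each point, and Lubbes \cite{Lu} has shown that three circles force a Darboux cyclide. Theorem~\ref{thm-angle} depends on both results.

\medskip\noindent{\bf Overview.} Section~\ref{sec-basic} describes CAS by quaternions and derives their compatibility conditions. Section~\ref{sec-main} contains the main theorem. In Section~\ref{sec-design} we apply it to generic, isothermic and cyclidic shapes, and treat circle families with a constant angle. Section~\ref{sec-open} lists open problems.

\section{Circular arc structures and their invariants}\label{sec-basic}

In Section~\ref{ss-def} we define triangular CAS and say what it means to approximate a surface. In Section~\ref{ss-edge} we attach a quaternion to each edge and find the twist potential. Section~\ref{ss-vertex} examines the condition at a vertex.

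\subsection{Basic definitions}\label{ss-def}

We identify $\R^3$ with the imaginary quaternions. A complex number $\eta$ gives the vector $\bet=(\Re\eta)\mathbf i+(\Im\eta)\mathbf j$, perpendicular to $\bn$. Put
\[
\eta_j=e^{i\pi j/3}\quad(j\bmod 6),\qquad \omega_k=\eta_{2k}\quad(k=0,1,2),
\]
and let $\partial_k$ be the derivative in direction $\omega_k$. Let $\Lambda=\Z\omega_0+\Z\omega_1$ be the triangular lattice. Edges are called \emph{positive} when oriented along some $\omega_k$. The positive edges of each triangle form a cycle.

\begin{defn}
A \emph{triangular CAS} on a union of triangles of $h\Lambda$, $h>0$, assigns to each vertex $v$ a point $p_v\in\R^3$ and a rotation $R_v\in SO(3)$. To each edge from $v$ to $v'=v+h\omega_k$ it assigns a circular arc or segment from $p_v$ to $p_{v'}\ne p_v$, with unit tangent vectors $R_v\bw_k$ and $R_{v'}\bw_k$ at its ends. A \emph{patch} is a CAS on the hexagon of all vertices at most $N$ edges away from $0$, for some $N\ge1$. Its \emph{center} is $p_0$.
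\end{defn}

\begin{defn}\label{def-approx}
A smooth surface $M\subset\R^3$ is \emph{approximable} at $x\in M$ if there is a sequence of patches such that
\begin{enumerate}
\item[(i)] the centers tend to $x$, and the largest distance of a node from $M$ tends to $0$;
\item[(ii)] the largest length of an arc tends to $0$;
\item[(iii)] the curvatures of the arcs are uniformly bounded, and the diameters of the patches are bounded away from $0$.
\end{enumerate}
\end{defn}

Here smooth means $C^\infty$, and surfaces are embedded. The definition does not prescribe a parametrization, and does not ask the meshes to converge. It applies to any sequence of finer and finer triangular CAS of bounded curvature which approach a design, provided their boundaries and irregular nodes stay away from $x$.

For a conformal parametrization $f$, consider the real $1$-form
\[
\vartheta=\Im(\bar\kappa\,dz),\qquad d\vartheta=2\Re\kappa_z\,dx\wedge dy .
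\]
Equation~\eqref{main} says that $\vartheta$ is closed. On a simply connected domain, choose a field $q$ of unit quaternions with $df(\eta)=e^uq\bet\bar q$. Then
\begin{equation}\label{theta}
\vartheta(\omega_k)=-\Re(\bw_k\,\bar q\,\partial_kq).
\end{equation}
Indeed, $W=\bar q\,\partial_kq$ is imaginary and $\partial_kn=2q(W\times\bn)\bar q$. The scalar product of $\partial_kn$ with $e^{-u}df(i\omega_k)$ is therefore $-2\langle W,\bw_k\rangle=2\Re(\bw_kW)$. It also equals $-e^{-u}\II(\omega_k,i\omega_k)=2\Im(\kappa\omega_k^2)$, and $\omega_k^2=\bar\omega_k$.

\subsection{Edge quaternions and the twist potential}\label{ss-edge}

A \emph{framed net} assigns to each vertex a point $p_v\in\R^3$ and a quaternion $q_v\neq0$, with distinct points at adjacent vertices. We put $R_vX=q_vXq_v^{-1}$ and
\[
E_{vv'}=\bar q_v\,(p_{v'}-p_v)\,q_{v'},\qquad\text{so that}\qquad E_{v'v}=\bar E_{vv'} .
\]
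For an interior vertex $v$ with neighbors $v_j=v+h\eta_j$, set
\[
T_j=E_{v_jv}^{-1}\,E_{v_jv_{j+1}}\,E_{vv_{j+1}}^{-1}.
\]

\begin{lem}\label{lem-net}
Every framed net satisfies
\begin{align}
\Re(E_{vv'}E_{v'v''}E_{v''v})&=0\quad\text{for each triangle }vv'v'',\label{tri}\\
T_0+T_1+\dots+T_5&=0\quad\text{at each interior vertex}.\label{vert}
\end{align}
Let $v'=v+h\omega_k$ and suppose that $R_v\bw_k$ is not a negative multiple of $p_{v'}-p_v$. An arc from $p_v$ to $p_{v'}$ with end tangents $R_v\bw_k$, $R_{v'}\bw_k$ exists if and only if $E_{vv'}\in\R+\R\bw_k$.
\end{lem}

\begin{proof}
The real part in \eqref{tri} is a multiple of the determinant of three vectors with sum $0$. The sum \eqref{vert} telescopes, because
\[
T_j=q_v^{-1}\big((p_{v_{j+1}}-p_v)^{-1}-(p_{v_j}-p_v)^{-1}\big)\bar q_v^{-1}.
\]
Finally, let $d=p_{v'}-p_v$. Unit vectors $\tau,\tau'$ are the end tangents of an arc with chord $d$ exactly when the half-turn about $d$ interchanges them, that is, $\tau d=d\tau'$. For our tangents this means that $E_{vv'}$ commutes with $\bw_k$.
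\end{proof}

For the CAS considered below, the quaternion of an edge with direction $\eta=\pm\omega_k$ can thus be written as
\begin{equation}\label{E}
E_{vv'}=h\,e^{a}(\bet-t),\qquad t=\tfrac1{\sqrt2}\tanh s .
\end{equation}
The real numbers $a,t,s$ do not depend on the orientation of the edge. We call $t$ the \emph{twist} and $(s,a)$ the \emph{edge data}.

Let $\bet,\bet',\bet''$ stand for $\bet_j,\bet_{j+2},\bet_{j+4}$. Then $\bet\bet'=\bet'\bet''=\bet''\bet=\frac12+\frac{\sqrt3}2\bn$ and $\bet\bet'\bet''=-\bet'$. Hence
\begin{equation}\label{prod}
\begin{split}
(\bet-t)(\bet'-t')(\bet''-t'')={}&-\tfrac12(t+t'+t''+2tt't'')-\tfrac{\sqrt3}2(t-t'+t'')\,\bn\\
&-\bet'+t't''\bet+tt''\bet'+tt'\bet'' .
\end{split}
\end{equation}
By the addition theorem for $\tanh$, the real part vanishes exactly when $s+s'+s''=0$. This proves the conservation law.

\begin{prop}\label{prop-potential}
Quaternions of the form \eqref{E} on a simply connected union of triangles satisfy \eqref{tri} if and only if there is a function $\varphi$ on the vertices with $s=\varphi(v')-\varphi(v)$ on every positive edge $vv'$.
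\end{prop}

We then say that $s$ is the \emph{gradient} of the \emph{twist potential} $\varphi$.

\subsection{The condition at a vertex}\label{ss-vertex}

For quaternions of the form \eqref{E} we have
\begin{equation}\label{Tj}
hT_j=\frac{e^{a'-a-a''}}{(1+t^2)(1+t''^2)}\,(\bet_j-t)(\bet_{j+2}-t')(\bet_{j+4}-t''),
\end{equation}
where no prime, one prime and two primes refer to the edges $vv_j$, $v_jv_{j+1}$ and $v_{j+1}v$. Let $F$ be the imaginary part of $h\sum_jT_j$. It is an analytic function of the data on the twelve edges of the star of $v$. It does not involve $h$, and $F(0)=0$. We split it into the component $F^\parallel\in\C$ in the $\mathbf{ij}$-plane and the component $F^\perp\in\R$ along $\bn$.

\begin{lem}\label{lem-F}
\begin{enumerate}
\item[(i)] $F^\parallel$ is even and $F^\perp$ is odd under $s\mapsto-s$.
\item[(ii)] If the data on opposite edges of the star are interchanged, $F^\parallel$ changes sign and $F^\perp$ is unchanged.
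\item[(iii)] Let $s$ be the gradient of $\psi$, and let $a=\langle Y(v'')-Y(v'),\eta\rangle$ on each edge $v'v''$ of direction $\eta$, where $Y$ is complex valued. On such data the differential of $F$ at $0$ is
\[
dF^\perp=-\sqrt6\sum_j(-1)^j\psi(v_j),\qquad dF^\parallel=\frac{i\sqrt3}2\sum_j\big(Y(v_j)-Y(v)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Statements (i) and (ii) are read off from \eqref{prod} and \eqref{Tj}, using $\eta_{j+3}=-\eta_j$. By (i), $dF^\perp$ involves only $s$, and $dF^\parallel$ involves only $a$.

To first order $t=s/\sqrt2$ and $t+t''=-t'$. So $dF^\perp=\sqrt{3/2}\,\sum_js'$, where $s'=(-1)^j(\psi(v_{j+1})-\psi(v_j))$. This gives the first formula. Next,
\[
dF^\parallel=-\sum_j\eta_{j+2}(a'-a-a'')=i\sqrt3\sum_j\eta_j\,a_{vv_j}-\sum_j\eta_{j+2}\,a_{v_jv_{j+1}} .
\]
Insert $\eta\langle Y,\eta\rangle=\frac12(Y+\eta^2\bar Y)$. The terms with $\bar Y$ are $\frac{i\sqrt3}2\sum_j\eta_j^2\bar Y(v_j)$ in both sums and cancel. What remains is the second formula.
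\end{proof}

\section{Surfaces approximated by circular arc structures}\label{sec-main}

This section is devoted to the following result.

\begin{thm}\label{thm-main}
\begin{enumerate}
\item[(a)] A smooth surface is approximable at $x$ if and only if a neighborhood of $x$ has a conformal parametrization with $\Re\kappa_z=0$.
\item[(b)] Let $\Omega\subset\C$ be a simply connected domain, $f\colon\Omega\to\R^3$ a smooth conformal immersion with $\Re\kappa_z=0$, and $B\subset\Omega$ compact. Write $df(\eta)=e^uR\bet$ with $R\in SO(3)$. For every sufficiently small $h$ there is a triangular CAS on the triangles of $h\Lambda$ contained in $B$, with arcs of length $O(h)$ and uniformly bounded curvature, such that
\[
|p_v-f(v)|+|R_v-R(v)|=O\big(h|\log h|^{1/2}\big).
\]
\end{enumerate}
\end{thm}

The ``only if'' part of (a) is proved in Section~\ref{ss-limit}. The ``if'' part follows from (b), whose proof occupies Sections~\ref{ss-approx}--\ref{ss-assemble}. We construct an approximate CAS, correct its edge data by a contraction argument, and assemble the corrected data in space.

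\subsection{Limits of circular arc structures}\label{ss-limit}

Consider patches as in Definition~\ref{def-approx}, and let $\ell$ denote chord lengths. The end tangents of an arc differ from the direction of its chord by $O(\ell)$. So the three chords of a triangle enclose angles $\pi/3+O(\ell)$, their lengths agree up to a factor $1+O(\ell)$, and the rotations at its three vertices differ by $O(\ell)$. In particular,
\begin{equation}\label{harnack}
|1/\ell-1/\ell'|\le C
\end{equation}
for two chords of one triangle.

Let $h$ be the length of a chord at the center. By \eqref{harnack} there is a constant $\rho>0$ such that $h/2\le\ell\le2h$ for all edges within $\min(N,\rho/h)$ steps of the center. If $Nh\to0$ along a subsequence, the diameters of those patches would tend to $0$. So after decreasing $\rho$ we have $N\ge\rho/h$.

Index each patch by $h\Lambda$, with its own $h$, and restrict it to the hexagon of radius $\rho$. Represent $R_v$ by unit quaternions such that $q_{v'}-q_v=O(h)$ along edges; this is possible since the hexagon is simply connected. The functions $p$, $q$, and $\ell/h$ for each edge direction, have uniformly bounded difference quotients. Along a subsequence they converge uniformly to Lipschitz functions $f$, $q$ and $e^u$, where the last limit is the same for all three directions. From $p_{v'}-p_v=\ell\,(q_v\bw_k\bar q_v+O(h))$ we get $df(\eta)=e^uq\bet\bar q$. Thus $f$ is a conformal $C^1$ immersion with $f(0)=x$. Near $0$ it takes values in $M$. In smooth isothermal coordinates on $M$ it is holomorphic or antiholomorphic, so $f$ is smooth.

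On a positive edge,
\[
E_{vv'}/\ell=(\bw_k+b)\big(1+\bar q_v(q_{v'}-q_v)\big),
\]
where $b$ is imaginary and $b=O(h)$. Hence $E_{vv'}$ has the form \eqref{E}, and
\[
s/\sqrt2=-\Re\big(\bw_k\,\bar q_v(q_{v'}-q_v)\big)+O(h^2).
\]
The twist potentials of Proposition~\ref{prop-potential}, normalized to vanish at $0$, are therefore uniformly Lipschitz. A further subsequence converges to some $\varphi$. The quaternions $q_v$ converge uniformly and their difference quotients converge weakly, so \eqref{theta} gives $\partial_k\varphi=\sqrt2\,\vartheta(\omega_k)$. Thus $\vartheta$ is closed, which is \eqref{main}. \qed

\subsection{An approximate structure}\label{ss-approx}

Let $f$ and $B$ be as in (b). Choose smooth closed discs $B_1,B_2\subset\Omega$ with $B\subset\operatorname{int}B_1$ and $B_1\subset\operatorname{int}B_2$. All estimates are uniform on a neighborhood of $B_2$. Multiply the unit frame of $f$ by $e^{-u/2}$ and call the result $q$, so that $\bar q\,df(\eta)\,q=\bet$.

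For an edge with midpoint $z$ and ends $z_\pm=z\pm h\omega_k/2$, consider
\[
\mathcal E_k(z,h)=h^{-1}\,\bar q(z_-)\big(f(z_+)-f(z_-)\big)q(z_+).
\]
This function is smooth, also at $h=0$, and $\mathcal E_k(z,-h)=-\overline{\mathcal E_k(z,h)}$. So its real part is odd in $h$ and its imaginary part is even. By \eqref{theta},
\[
\mathcal E_k=\bw_k-h\,\vartheta(\omega_k)+h^2\big(b_k\bw_k+c_k\,\bn\times\bw_k+d_k\bn\big)+O(h^3)
\]
with smooth real functions $b_k,c_k,d_k$ of $z$. We wish to remove $c_k$ and $d_k$.

Apply \eqref{tri} to the framed net $(f,q)$ and a triangle with consecutive sides $h\omega_0,h\omega_1,h\omega_2$. By the midpoint rule we obtain
\[
0=-\tfrac12\oint\vartheta-\tfrac{\sqrt3}2\,h^2(d_0+d_1+d_2)+O(h^3).
\]
Since $\vartheta$ is closed, $d_0+d_1+d_2=0$.

Now replace $(f,q)$ by
\[
\tilde p=f+h^2df(Z),\qquad \tilde q=q(1+h^2r),
\]
with smooth fields $Z\colon\Omega\to\C$ and $r\colon\Omega\to\R^3$. The parity in $h$ is preserved. The coefficient of $h^2$ in $\mathcal E_k$ increases by $\bar q\,\partial_k(df(Z))\,q+2\bw_k\times r$, and
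\[
\partial_k(df(Z))=df(\partial_kZ+2u_z\omega_kZ)+\II(\omega_k,Z)\,n .
\]
Therefore $c_k$ and $d_k$ increase by
\[
\Im(Z_z+2u_zZ)+\Im(\omega_kZ_{\bar z})-2\langle r,\bn\rangle
\qquad\text{and}\qquad
e^{-u}\II(\omega_k,Z)+2\langle\bw_k\times r,\bn\rangle ,
\]
respectively. Every real triple is of the form $c+\Im(\omega_k\gamma)$ with $c\in\R$, $\gamma\in\C$. So we can remove all $c_k$ by solving a $\bar\partial$-equation for $Z$ and then choosing $\langle r,\bn\rangle$. The sum of the $d_k$ remains $0$, and the other two components of $r$ produce any triple with sum $0$. So we can remove all $d_k$ as well.

By parity, the framed net $(\tilde p,\tilde q)$ on any translate of $h\Lambda$ has edge quaternions
\begin{equation}\label{Etilde}
\tilde E=h\big(e^{\tilde a}(\bw_k-\tilde t\,)+O(h^4)\big)
\end{equation}
on positive edges. Here $\tilde a=h^2a_k(z)+O(h^4)$ with smooth $a_k$, and $\tilde t=h\,\vartheta(\omega_k)+O(h^3)$ is smooth and odd in $h$. Choose $\varphi$ with $d\varphi=\sqrt2\,\vartheta$, and define edge data
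\[
s^0=\varphi(z_+)-\varphi(z_-),\qquad a^0=h^2a_k(z).
\]

\begin{lem}\label{lem-consistent}
The data $(s^0,a^0)$ differ from $(\tilde s,\tilde a)$ by $O(h^3)$, and $F(s^0,a^0)=O(h^5)$ at every vertex.
\end{lem}

\begin{proof}
We have $\tilde s=s^0+h^3\delta_k(z)+O(h^5)$ with smooth $\delta_k$, which gives the first claim. By Lemma~\ref{lem-net} and \eqref{Etilde}, the sum of $\tilde s$ around a triangle is $O(h^4)$, and $F(\tilde s,\tilde a)=O(h^4)$. The first of these facts implies $\delta_0+\delta_1+\delta_2=0$. So on the star of $v$, the difference $\tilde s-s^0$ is, up to $O(h^4)$, the gradient of a linear function. By Lemma~\ref{lem-F}(iii), $dF$ vanishes on such a gradient. Hence $F(s^0,a^0)=O(h^4)$.

Now $F(s^0,a^0)$ is a smooth function of $(v,h)\in\C\times\R$. Replacing $h$ by $-h$ interchanges opposite edges and changes the sign of $s^0$. By Lemma~\ref{lem-F}(i) and (ii) this changes the sign of $F$. An odd smooth function which is $O(h^4)$ is $O(h^5)$.
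\end{proof}

\subsection{Two linear difference equations}\label{ss-linear}

For functions on $h\Lambda$ put
\[
D_k\psi(v)=\frac{\psi(v+h\omega_k)-\psi(v)}h,\qquad \Delta_hY(v)=\frac1{h^2}\sum_j\big(Y(v_j)-Y(v)\big).
\]
Note that $\sum_j(-1)^j\psi(v_j)=h^3D_0D_1D_2\psi(v)$. We write $D\psi$ and $D^2\psi$ for the collections of all $D_k\psi$ and all $D_kD_l\psi$.

Let $P$ be a lattice translate of the rhombus $\{h(m_0\omega_0+m_1\omega_1):0\le m_0,m_1<N\}$ which contains all lattice points in a fixed neighborhood of $B_2$. We may take $L\le Nh\le2L$ with $L$ independent of $h$. For $\lambda\ge1$ we use the norm
\[
\|g\|^2=h^2\sum_{v\in P}e^{-2\lambda\Re v}|g(v)|^2 .
\]

\begin{lem}\label{lem-linear}
For each $\lambda\ge1$ and all $h<h_0(\lambda)$, there are linear maps $g_1\mapsto\psi$ and $g_2\mapsto Y$ which solve
\[
D_0D_1D_2\psi=g_1,\qquad \Delta_hY=g_2\qquad\text{on }P,
\]
with $\psi$ real for real $g_1$, and
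\[
\|D\psi\|+\|D^2\psi\|\le C\lambda^{-1}\|g_1\|,\qquad \|DY\|\le C\|g_2\|,\qquad \max_P|D\psi|\le C_\lambda|\log h|^{1/2}\|g_1\|.
\]
Here $C$ depends only on $L$, and $C_\lambda$ does not depend on $h$.
\end{lem}

\begin{proof}
Assume $h\lambda\le1$. Consider the frequencies $\xi\in\R^2$ with
\[
\langle\xi,Nh\omega_0\rangle\in\pi+2\pi\Z,\qquad \langle\xi,Nh\omega_1\rangle\in2\pi\Z .
\]
Take one of least length from each class modulo the dual lattice of $h\Lambda$. The first condition gives $|\xi_1|\ge\pi/(2L)$. Put $\zeta=(\xi_1-i\lambda,\xi_2)$, and extend $\langle\,,\rangle$ complex bilinearly. The functions $e^{i\langle\zeta,v\rangle}$ form an orthogonal basis for our norm. They are eigenfunctions of $D_k$ and $\Delta_h$, with eigenvalues
\[
\sigma_k=\frac{e^{ih\langle\zeta,\omega_k\rangle}-1}h,\qquad \mu=\frac2{h^2}\sum_k\big(\cos(h\langle\zeta,\omega_k\rangle)-1\big).
\]
We expand $g_1,g_2$ in this basis, divide by $\sigma_0\sigma_1\sigma_2$ and $\mu$ respectively, and take the real part for $\psi$. It remains to estimate the eigenvalues. Let $|\sigma|=\max_k|\sigma_k|$.

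Since $|1+h\sigma_k|=e^{h\lambda\Re\omega_k}$ and $|\Re\omega_k|\ge\frac12$, each $|\sigma_k|$ is at least $\lambda/4$. Since $\prod_k(1+h\sigma_k)=1$, each $|\sigma_k|$ is at most a constant times the sum of the other two. Hence $|\sigma_0\sigma_1\sigma_2|\ge c\lambda|\sigma|^2$, which gives the first estimate.

For $\lambda=0$, both $-\mu$ and $|\sigma|^2$ are comparable to $|\xi|^2$. The imaginary shift changes $\sigma_k$ by $O(\lambda)$ and $\mu$ by $O(\lambda|\xi|+\lambda^2)$. So $|\mu|\ge c|\sigma|$ whenever $|\xi|\ge C_0\lambda$, for a large absolute constant $C_0$. In the range $|\xi|\le C_0\lambda$, with $\lambda$ fixed and $h\to0$, the eigenvalue $\mu$ tends uniformly to
\[
-\tfrac32\big(\xi_1+i(\xi_2-\lambda)\big)\big(\xi_1-i(\xi_2+\lambda)\big).
\]
Both factors have modulus at least $\pi/(2L)$, and one of them has modulus at least $|\zeta|$. As $|\sigma|\le C|\zeta|$, we again get $|\mu|\ge c|\sigma|$ for small $h$, with $c$ depending only on $L$. This is the second estimate.

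Finally, $|\sigma|\ge c_\lambda(1+|\xi|)$ and $|\xi|\le C/h$, so $\sum_\xi|\sigma|^{-2}\le C_\lambda|\log h|$. The third estimate follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Exact edge data}\label{ss-exact}

Let $g=(g_1,g_2)$ be a real and a complex function on $B_2\cap h\Lambda$, extended by $0$. Take $\psi,Y$ from Lemma~\ref{lem-linear}. On the edge from $v$ to $v+h\omega_k$ put
\[
s=s^0+\delta s,\quad a=a^0+\delta a,\qquad \delta s=hD_k\psi(v),\quad \delta a=h^2\langle D_kY(v),\omega_k\rangle .
\]
Then $s$ is a gradient, so \eqref{tri} holds exactly. We choose $g$ to make $F(s,a)=0$ on $B_2\cap h\Lambda$.

By Lemma~\ref{lem-F}(iii), Taylor expansion at $(s^0,a^0)$ gives
\begin{equation}\label{fix}
h^{-3}\Big(-\tfrac1{\sqrt6}F^\perp,\ \tfrac2{i\sqrt3}F^\parallel\Big)(s,a)=g+g^0+Kg+Q(g).
\end{equation}
Here $g^0=O(h^2)$ by Lemma~\ref{lem-consistent}. The linear operator $K=(K_1,K_2)$ comes from the difference between the differentials of $F$ at $(s^0,a^0)$ and at $0$. The term $Q$ is the remainder of second order.

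To estimate $K$, recall that $s^0=O(h)$ and $a^0=O(h^2)$. By Lemma~\ref{lem-F}(i), the partial derivatives $F^\perp_s$ and $F^\parallel_a$ differ from their values at $0$ by $O(h^2)$, while $F^\perp_a$ and $F^\parallel_s$ are $O(h)$.

For $F^\parallel_s$ we need more. Call data \emph{symmetric} if they agree on opposite edges of the star. By Lemma~\ref{lem-F}(ii), $F^\parallel$ vanishes on symmetric data. So at symmetric data its differential annihilates symmetric variations. The data $(s^0,a^0)$ are within $O(h^2)$ of symmetric data, and the values of $\delta s$ on opposite edges differ by $O(h^2|D^2\psi|)$. Therefore
\[
|F_s^\parallel\,\delta s|\le Ch^3\big(|D^2\psi|+|D\psi|\big).
\]
Altogether
\[
|K_1g|\le C\big(|D\psi|+|DY|\big),\qquad |K_2g|\le C\big(|D^2\psi|+|D\psi|+h|DY|\big),
\]
where the right-hand sides are summed over the lattice points within distance $3h$. For $h\lambda\le1$ the weight in our norm varies by a bounded factor over this distance. So Lemma~\ref{lem-linear} yields
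\[
\|K_1g\|\le C_1\big(\lambda^{-1}\|g_1\|+\|g_2\|\big),\qquad \|K_2g\|\le C_1\big(\lambda^{-1}\|g_1\|+h\|g_2\|\big),
\]
with $C_1$ independent of $\lambda$ and $h$. Use the norm $\|g\|_*=\|g_1\|+4C_1\|g_2\|$ and fix a large $\lambda$. Then $\|Kg\|_*\le\frac12\|g\|_*$ for all small $h$. From now on constants may depend on $\lambda$.

Let $\delta=(\delta s,\delta a)$ and $\eps=h|\log h|^{1/2}$. Lemma~\ref{lem-linear} and the trivial bound $\max|DY|\le Ch^{-1}\|DY\|$ give
\[
\|\delta\|\le Ch\|g\|_*,\qquad \max|\delta|\le C\eps\|g\|_* .
\]
For two arguments $g,g'$ in a fixed bounded set, the remainder satisfies
\[
\|Q(g)-Q(g')\|_*\le Ch^{-3}\big(\max|\delta|+\max|\delta'|\big)\|\delta-\delta'\|
\le Ch^{-2}\eps\,\big(\|g\|_*+\|g'\|_*\big)\|g-g'\|_* .
\]
On the ball $\|g\|_*\le4\|g^0\|_*=O(h^2)$, its Lipschitz constant is thus $O(\eps)$. For small $h$, the map $g\mapsto-g^0-Kg-Q(g)$ is a contraction of this ball into itself. By \eqref{fix}, its fixed point gives $F(s,a)=0$.

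The resulting quaternions $E$ have the form \eqref{E} and satisfy \eqref{tri}. By \eqref{tri} each $T_j$ is imaginary, so $F=0$ means that \eqref{vert} holds at all lattice points of $B_2$. Moreover $\max|\delta|=O(h^2\eps)$, and hence
\begin{equation}\label{close}
E-\tilde E=O(h^3\eps).
\end{equation}

\subsection{Assembling the structure}\label{ss-assemble}

On $\mathbb H^2$ consider the Hermitian form $[(x,y),(x',y')]=\bar xy'+\bar yx'$. The isotropic vectors with $y\neq0$ are exactly the vectors $\Psi=(pq,q)$ with $p\in\R^3$, $q\neq0$. For a framed net we have $[\Psi_v,\Psi_{v'}]=E_{vv'}$. So we look for isotropic vectors with prescribed products.

Suppose they are given at the ends of an edge $vv'$. They form a basis. At the third vertex of an adjacent triangle, the only vector with the correct products is
\begin{equation}\label{third}
\Psi_{v''}=\Psi_v\,E_{v'v}^{-1}E_{v'v''}+\Psi_{v'}\,E_{vv'}^{-1}E_{vv''}.
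\end{equation}
It is isotropic by \eqref{tri}. In this way we can continue along any chain of triangles.

The chain around a vertex $v$ closes up. To see this, choose a basis in which the form has the same expression and $\Psi_v=(1,0)$. The successive vectors are then $\Psi_{v_j}=(P_jE_{vv_j},E_{vv_j})$ with $P_j\in\R^3$. Their products give $P_{j+1}-P_j=T_j$, so $P_6=P_0$ by \eqref{vert}. Since $B_1$ is a disc, continuation along paths in $B_1$ defines $\Psi_v$ uniquely at all lattice points of $B$.

It remains to compare $\Psi$ with the vectors $\tilde\Psi$ of the net $(\tilde p,\tilde q)$. For an oriented edge $e=vv'$, let $\Phi_e$ and $\tilde\Phi_e$ be the matrices with columns $\Psi_v,\Psi_{v'}$ and $\tilde\Psi_v,\tilde\Psi_{v'}$. Put $\Gamma_e=\Phi_e\tilde\Phi_e^{-1}$. We have $\tilde\Phi_e=O(1)$, and $\tilde\Phi_e^{-1}=O(1/h)$ because $|\tilde E_{vv'}|$ is comparable to $h$.

If $e,e'$ belong to one triangle, then \eqref{third} gives $\Phi_{e'}=\Phi_eS$ and $\tilde\Phi_{e'}=\tilde\Phi_e\tilde S$. The matrices $S,\tilde S$ and their inverses are bounded, and $S-\tilde S=O(h^2\eps)$ by \eqref{close}. Hence
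\[
\Gamma_{e'}=\Gamma_e\,\tilde\Phi_eS\tilde S^{-1}\tilde\Phi_e^{-1}=\Gamma_e\big(I+O(h\eps)\big).
\]
On the initial edge choose $\Psi_v=\tilde\Psi_v$ and $\Psi_{v'}=\tilde\Psi_{v'}\tilde E_{vv'}^{-1}E_{vv'}$, so that $\Gamma=I+O(h\eps)$ there. Every edge in $B$ is reached in $O(1/h)$ steps, so $\Gamma_e=I+O(\eps)$ throughout.

Consequently $\Psi_v=\tilde\Psi_v+O(\eps)$ and $\Psi_{v'}-\Psi_v=\tilde\Psi_{v'}-\tilde\Psi_v+O(h\eps)$. We obtain a framed net $(p_v,q_v)$ which, together with its difference quotients, is within $O(\eps)$ of $(f,q)$. By Lemma~\ref{lem-net} it is a CAS. Its chords have length comparable to $h$ and are nearly parallel to the end tangents, so the arcs have length $O(h)$. The curvature of an arc equals $|R_{v'}\bw_k-R_v\bw_k|/|p_{v'}-p_v|$, which is bounded. This completes the proof of Theorem~\ref{thm-main}. \qed

\begin{rem}
The expansion of $\mathcal E_k$ in Section~\ref{ss-approx} shows that every conformal parametrization satisfies the arc conditions up to angles $O(h^2)$. So numerical optimization at a fixed resolution, as in \cite{Bo}, can reach small tolerances even on a surface which is not approximable.
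\end{rem}

\section{Shapes which can and cannot be built}\label{sec-design}

We now decide whether \eqref{main} can be satisfied on a given shape. Generic surfaces are treated in Section~\ref{ss-generic}, isothermic surfaces in Section~\ref{ss-iso}, and Darboux cyclides in Section~\ref{ss-cyclides}. Section~\ref{ss-angle} answers the second question of the introduction.

\subsection{Generic surfaces}\label{ss-generic}

\begin{thm}\label{thm-generic}
Among the smooth embeddings of a compact surface into $\R^3$, those which are approximable at no point contain a $C^\infty$-open and dense set.
\end{thm}

\begin{proof}
We count the $8$-jets at $z=0$ of conformal parametrizations satisfying \eqref{main}. The $1$-jet has $7$ parameters. Normalize it by a similarity and write $f=(Z,W)\in\C\times\R$, where $Z=z+Z_2+Z_3+\cdots$ and $W=W_2+W_3+\cdots$ are split into homogeneous parts.

Conformality reads $Z_z\overline{Z_{\bar z}}+W_z^2=0$. It expresses $\partial_{\bar z}Z_m$ through parts of degree less than $m$, leaving two real parameters in $Z_m$. For $m\ge3$, equation \eqref{main} expresses $(\partial_z^3+\partial_{\bar z}^3)W_m$ through parts of degree less than $m$. On homogeneous polynomials of degree $m$ this operator has a three-dimensional kernel. Also $W_2$ has three parameters. So the $8$-jets of solutions lie in a semialgebraic set of dimension at most $7+5\cdot7=42$.

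The $8$-jets of unparametrized surfaces with a base point form a manifold of dimension $2+45=47$. By Theorem~\ref{thm-main}, the jets at approximable points lie in a closed semialgebraic subset of codimension at least $5$. By Thom's transversality theorem, an open and dense set of embeddings avoids it.
\end{proof}

\begin{rem}
Other node angles do not help. Let $\omega_0,\omega_1,\omega_2$ be the sides of an arbitrary triangle, with opposite angles $\alpha_k$, and let the arcs at each node have the directions $\pm e_k=\pm\omega_k/|\omega_k|$. Then \eqref{tri} becomes $\sum_kt_k\cos\alpha_k+t_0t_1t_2=0$. The argument of Section~\ref{ss-limit}, with chord lengths divided by $|\omega_k|$, again gives a conformal limit. The sum of $t_k\cos\alpha_k$ around a triangle is $O(h^3)$, so the $1$-form with values $\cos\alpha_k\,e^{-u}\II(\omega_k,ie_k)$ on $\omega_k$ is closed. The leading part of this condition is
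\[
\partial_0\partial_1\big(\cos\alpha_1\,\partial_{ie_1}-\cos\alpha_0\,\partial_{ie_0}\big)W,
\]
a nonzero operator of third order. The count above applies with two more parameters and leaves codimension at least $3$. Thus a generic surface is approximable at no point, for any choice of the angles.
\end{rem}

\subsection{Isothermic surfaces}\label{ss-iso}

The unknown parametrization in Theorem~\ref{thm-main} can be traded for a linear equation.

\begin{prop}\label{prop-G}
Let $w$ be any conformal coordinate near $x\in M$, and let $\kappa$ be computed in this coordinate. Then $M$ is approximable at $x$ if and only if there is a holomorphic function $G$ near $x$, with $G(x)\ne0$, such that
\begin{equation}\label{G}
\Re\big(G\kappa_w+\tfrac12G'\kappa\big)=0 .
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{main} is invariant under $z\mapsto\bar z$, so we may take $z$ holomorphic in $w$. Put $\gamma=dw/dz$ and $G=\gamma^3$. The conformal Hopf differential in the coordinate $z$ is $\kappa\gamma^2/|\gamma|$. Its $z$-derivative is $|\gamma|^{-1}(G\kappa_w+\frac12G'\kappa)$. Conversely, $G$ determines the coordinate $z=\int G^{-1/3}dw$.
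\end{proof}

A surface is \emph{isothermic} if away from umbilics it has conformal curvature line coordinates. If $k_1,k_2$ are the principal curvatures, we call $(k_1-k_2)^2\,ds^2=16|\kappa|^2|dw|^2$ the \emph{M\"obius metric}.

\begin{cor}\label{cor-examples}
\begin{enumerate}
\item[(i)] Suppose $M$ is invariant under a one-parameter group of M\"obius transformations whose orbits on $M$ are curvature lines. Then $M$ is approximable at every point not fixed by the group. This includes cylinders, cones and surfaces of revolution.
\item[(ii)] An isothermic surface is approximable at a non-umbilic point $x$ if and only if its M\"obius metric has a Killing field near $x$ which does not vanish at $x$.
\item[(iii)] A minimal surface is approximable at every non-flat point.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Choose a conformal coordinate $z$ in which the group acts by real translations. Since $\kappa$ is M\"obius invariant \cite{BPP}, it depends only on $\Im z$. Since the orbits are curvature lines, it is real. So $\Re\kappa_z=0$.

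(ii) In conformal curvature line coordinates $\kappa$ is real and nonzero. Multiplied by $2\kappa$, equation \eqref{G} becomes $\Re(\kappa^2G)_w=0$. This says that the conformal vector field $G$ preserves the area form of $\kappa^2|dw|^2$. Equivalently, it is a Killing field.

(iii) Minimal surfaces are isothermic. Their M\"obius metric is four times the metric induced by the Gauss map, and so has constant curvature.
\end{proof}

\subsection{Darboux cyclides}\label{ss-cyclides}

In this and the next subsection, $\langle\,,\rangle$ on $\R^5$ is the scalar product of signature $(4,1)$. In the spherical model of M\"obius geometry, a Darboux cyclide is given by
\[
\langle X,X\rangle=\langle X,AX\rangle=0
\]
with a self-adjoint operator $A$. We assume that it is irreducible and is neither a sphere nor a plane, and we consider the regular points of its real surface. The eigenspaces of $A$ then have dimension at most $2$.

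We need three facts from \cite[Sections 2.3 and 2.4]{PSS}. Each circle on the cyclide lies in a plane contained in a cone $\langle X,(A-t)X\rangle=0$, where $t$ is a real eigenvalue of $A$. The two-dimensional real eigenspaces correspond to the \emph{single families} of circles, which generate the cyclide as a canal surface. A cyclide with two single families is a Dupin cyclide.

At a regular point $AX$ is spacelike, and we scale $X$ so that $\langle AX,AX\rangle=1$. Then $AX$ represents a tangent sphere. Let $U,V$ be the eigenvalues of the form $\langle dX,A\,dX\rangle$ with respect to $\mathrm I=\langle dX,dX\rangle$. If $X$ is replaced by the Euclidean lift and $AX$ by the tangent plane, these two forms become the usual fundamental forms, up to sign. This replacement does not change the eigendirections or the form $(U-V)^2\,\mathrm I$. Hence the eigendirections are the principal directions, and $(U-V)^2\,\mathrm I$ is the M\"obius metric. Put $\chi(t)=\det(t-A)$, a monic quintic.

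\begin{lem}\label{lem-UV}
On a dense open set, $U\ne V$, and each of $U,V$ is of one of two kinds. Either it is locally constant and equal to an eigenvalue with a two-dimensional eigenspace, or it has nonzero differential and is not a root of $\chi$. If both are of the second kind, then they are local coordinates and
\begin{equation}\label{metric}
\mathrm I=\frac{U-V}4\left(\frac{dV^2}{\chi(V)}-\frac{dU^2}{\chi(U)}\right).
\end{equation}
\end{lem}

\begin{proof}
The cyclide is analytic and contains no spherical piece, so its umbilics are nowhere dense. Take a basis $X,AX,e_1,e_2,\hat X$, where $e_1,e_2$ are orthonormal principal vectors in the image of $dX$, and $\hat X$ is isotropic, orthogonal to $AX,e_1,e_2$, with $\langle X,\hat X\rangle=1$. In this basis the form $\langle\cdot,(t-A)\cdot\rangle$ has determinant $-\chi(t)$. Its minor on the first four vectors is $-(t-U)(t-V)$, since the row of $X$ there is $(0,-1,0,0)$. By Cramer's rule,
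\begin{equation}\label{resolvent}
\langle X,(t-A)^{-1}X\rangle=\frac{(t-U)(t-V)}{\chi(t)} .
\end{equation}

Suppose $U$ equals an eigenvalue $t_0$ on an open set. Then \eqref{resolvent} gives $\langle X,\operatorname{adj}(t_0-A)X\rangle=0$ there. If the eigenspace were spanned by one vector $b$, the adjugate would be a nonzero multiple of $b\langle b,\cdot\rangle$. The open set would then lie in the sphere $\langle b,X\rangle=0$. So the eigenspace has dimension $2$.

Where $\chi(U)\neq0$, put $X_U=(U-A)^{-1}X$. By \eqref{resolvent}, $X_U$ is orthogonal to $X$, and hence also to $AX$. Since $AX_U=UX_U-X$, it is a principal vector for $U$, modulo $X$. Differentiate \eqref{resolvent} with respect to $t$, and along the surface, and then set $t=U$:
\[
\langle X_U,X_U\rangle=-\frac{U-V}{\chi(U)},\qquad 2\langle X_U,dX\rangle=-\frac{U-V}{\chi(U)}\,dU .
\]
Thus $dU\ne0$. The same holds for $V$. As $X_U$ and $X_V$ are orthogonal, expanding $dX$ in them gives \eqref{metric}.
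\end{proof}

\begin{thm}\label{thm-cyclide}
An irreducible Darboux cyclide, other than a sphere or plane, is approximable at some point if and only if it has a single family of circles. In that case it is approximable on a dense open set. In particular, triaxial ellipsoids and cyclides with six circle families are approximable at no point.
\end{thm}

\begin{proof}
Let $b,b'$ span a two-dimensional eigenspace. The operator $X\mapsto\langle X,b\rangle b'-\langle X,b'\rangle b$ is skew and commutes with $A$. So it generates a group of M\"obius symmetries of the cyclide. Its velocity vectors are tangent eigenvectors of $A$ and hence principal, and they are nonzero on a dense open set. Corollary~\ref{cor-examples}(i) applies.

Now suppose there is no such eigenspace, but the cyclide is approximable somewhere. By Theorem~\ref{thm-main} the approximable points form an open set, so one of them has a neighborhood where \eqref{metric} holds. Let $U>V$ there. Since $\mathrm I$ is positive definite,
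\begin{equation}\label{signs}
\chi(U)<0<\chi(V).
\end{equation}
The cyclide is isothermic by \eqref{metric}. By Corollary~\ref{cor-examples}(ii), the metric
\[
(U-V)^3\left(\frac{dV^2}{\chi(V)}-\frac{dU^2}{\chi(U)}\right)
\]
has a nonzero Killing field. Write $U=m+d$, $V=m-d$ and $S=\chi'''$. In the coordinates $\int dU/\sqrt{-\chi(U)}$ and $\int dV/\sqrt{\chi(V)}$, the conformal factor is $8d^3$ and
\[
\Delta\log(U-V)=\frac{\chi(U)-\chi(V)}{(U-V)^2}-\frac{\chi'(U)+\chi'(V)}{2(U-V)}=-\frac{d\,S(m)}6-2d^3 .
\]
So the Gaussian curvature is $\frac38+\frac1{32}k$, where $k=S(m)/d^2$. Moreover
\[
|\nabla k|^2=\frac{\chi(m-d)\,(d\,S'+2S)^2-\chi(m+d)\,(d\,S'-2S)^2}{32\,d^9},
\]
with $S,S'$ evaluated at $m$. The functions
\[
\frac1k=\frac{d^2}{S(m)}\qquad\text{and}\qquad\frac{|\nabla k|^2}{k^4}=\frac{\chi S'-\chi'S}{4S^3}(m)+O(d^2)
\]
are rational in $m$ and $d^2$. Both are constant along the Killing field, so their Jacobian with respect to $(m,d^2)$ vanishes on an open set, and hence identically. At $d=0$ this says that $(\chi S'-\chi'S)/S^3$ is constant. In other words, $(\chi/S)'$ is a constant multiple of $S$.

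Shift the variable so that $\chi$ has no quartic term, say $\chi=t^5+10\sigma t^3+\cdots$. Then $S=60(t^2+\sigma)$, and our condition gives $\chi=(t^2+\sigma)(t^3+3\sigma t+c)$. Comparing the coefficients of $t^3$ yields $\sigma=0$. But $\chi=t^2(t^3+c)$ cannot satisfy \eqref{signs} with $U>V$, a contradiction.

For the last statement, a triaxial ellipsoid is not a canal surface, and a cyclide with a single family has at most five circle families \cite[Section 2.4]{PSS}.
\end{proof}

\subsection{Circle families with a constant angle}\label{ss-angle}

By a \emph{Dupin cyclide} we mean a M\"obius image of a torus, cone or cylinder of revolution. A family of circular arcs or segments is \emph{analytic} if its member through a point depends analytically on that point.

\begin{thm}\label{thm-angle}
Let a connected analytic surface in $\R^3$ be covered by two transversal analytic families of circular arcs or segments which meet at a constant angle. Then it is contained in a sphere, a plane or a Dupin cyclide.
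\end{thm}

\begin{proof}
By analyticity it suffices to treat some open piece of the surface. After an inversion we may assume that no arc on it is straight. Assume also that it does not lie in a sphere or plane.

\smallskip\noindent\emph{Case 1: the surface lies in a Darboux cyclide.} On a smaller piece, the two families belong to fixed eigenvalues $t,t'$, and Lemma~\ref{lem-UV} applies. Let $\theta,\theta'$ be their angles with the principal direction of $U$. Then $\theta'=\theta-\alpha$ with $\alpha$ constant and $\sin\alpha\ne0$. Along a circle of the first family $\langle dX,(A-t)dX\rangle=0$, that is,
\begin{equation}\label{dir}
(U-t)\cos^2\theta+(V-t)\sin^2\theta=0 .
\end{equation}
The same holds for $t',\theta'$.

Suppose $U,V$ are coordinates. By \eqref{dir}, $\cos2\theta=(2t-U-V)/(U-V)$, which is not constant. If $t=t'$, then $\theta'\equiv-\theta$ modulo $\pi$, and $\theta$ would be constant. If $t\ne t'$, then $\cos2\theta$ and $\cos2\theta'$ determine $U$ and $V$, although both are functions of $\theta$ alone. So this is impossible.

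Suppose exactly one of them is constant, say $V=t_0$. Then \eqref{dir} reads $(U-t_0)\cos^2\theta=t-t_0$. If $t=t_0$, then $\cos\theta=0$, so $\theta'$ is constant. As $U$ is not constant, also $\cos\theta'=0$, against transversality. Likewise $t'\ne t_0$. Therefore $\theta$ is not constant, while $\cos\theta'/\cos\theta=\cos\alpha+\sin\alpha\tan\theta$ is constant. This is impossible too.

So $U$ and $V$ are both constant. The cyclide has two single families and is a Dupin cyclide.

\smallskip\noindent\emph{Case 2: the surface lies in no Darboux cyclide.} By the main theorem of \cite{SK}, it is M\"obius equivalent to a piece of one of two kinds of surfaces. One is $\beta(u)+\gamma(v)$, where $\beta,\gamma$ are circles in $\R^3$. The other is the surface $\beta(u)\gamma(v)$ in $S^3\subset\mathbb H$, where $\beta,\gamma$ are circles on the unit sphere of imaginary quaternions. By \cite{Lu}, an algebraic surface in $S^3$ with three circles through a general point is a Darboux cyclide or a sphere. So our two families are the parameter lines.

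Parametrize $\beta,\gamma$ by arc length. The cosine of the angle between the families is $\langle a(u),b(v)\rangle$, where $a=\beta'$, $b=\gamma'$ for the first kind, and $a=\beta^{-1}\beta'$, $b=\gamma'\gamma^{-1}$ for the second. The vector $a$ runs along a circle on the unit sphere whose axis is parallel to that of $\beta$. The only exception is a great circle $\beta$ in the second kind, where $a$ is constant. The same is true of $b$ and $\gamma$.

If both $a$ and $b$ run along circles, their product cannot be constant, since two planes in $\R^3$ are never orthogonal complements. So the surface is of the second kind, and by symmetry we may assume that $a$ is constant. Then $\beta(u)=\beta(0)e^{ua}$. Either $b$ is constant too, and $\gamma(v)=e^{vb}\gamma(0)$, or $\gamma$ has the axis $a$ and consists of the points $e^{va}\gamma(0)e^{-va}$. In both cases the surface is an orbit of a maximal torus of $SO(4)$. Such an orbit projects stereographically to a Dupin cyclide, contrary to the assumption of Case~2.
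\end{proof}

\section{Related studies and open problems}\label{sec-open}

The results above suggest several further questions.
\begin{itemize}
\item The curvature bound enters through \eqref{harnack} and through the weak limit of the twist. We do not know which surfaces are limits of triangular CAS if only the points and tangent planes are required to converge.
\item Theorem~\ref{thm-main}(b) concerns simply connected pieces with regular nodes. Closed structures on tori must satisfy additional period conditions. Irregular nodes should correspond to zeros, poles or branch points of the function $G$ in \eqref{G}.
\item Equation \eqref{main} comes from an integrable flow, and planar CAS come from integrable circle patterns. It would be interesting to know whether the system \eqref{tri}, \eqref{vert} is integrable as well, and whether the CAS approximating minimal surfaces have an explicit Weierstrass representation.
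\end{itemize}

\end{document}
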